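\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
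\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title{Polar degrees and Whitney equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitney equisingularity is a condition on the total space of a family. Criteria for it in terms of the individual members have been known only for special classes of singularities.

We give such a criterion for complex projective varieties with arbitrary singularities. A family is Whitney equisingular if and only if no stratum of a member disappears in the nearby members and one integer attached to the members is constant. The first condition cannot be replaced by further invariants. As an application, we characterize Whitney equisingularity by Euler characteristics of linear sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a smooth irreducible complex variety and $\cX\subset\PP^N\times T$ a closed subvariety with reduced fibers $X_t\subsetneq\PP^N$. The family is \emph{Whitney equisingular} if $\cX$ has a Whitney stratification whose strata are smooth over $T$. Such a family is locally topologically trivial. A basic problem of equisingularity theory, going back to Zariski and Teissier, is to recognize this condition from numerical invariants of the separate members $X_t$. See \cite{Kl98} and \cite[\S1]{Ra} for accounts of it.

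Teissier \cite{Te82} characterized the Whitney conditions by the constancy of polar multiplicities, but these are multiplicities of the total space. A polar variety of $\cX$ can pass through a point $(y,t)$ without corresponding to any polar variety of the germ $(X_t,y)$. This is the main obstacle to a criterion in terms of the members.

We solve the problem for projective families. For a projective variety $X$, let $X_j$ be the closure of the union of the $j$-dimensional strata of its canonical Whitney stratification. Let $\delta_k(X_j)$ be the polar degrees of $X_j$ and $\delta(X_j)$ their sum. Let $m(X_j,Y)$ be the sum of the polar multiplicities of $X_j$ at a general point of an irreducible variety $Y$. We set
\[
\mu_{ij}(X):=\sum_{Y}\deg(Y)\,m(X_j,Y),\qquad
w(X):=\sum_j\delta(X_j)+\sum_{i<j}\Big(\deg(X_i)\,\delta(X_j)-\mu_{ij}(X)\Big),
\]
where $Y$ runs over the irreducible components of $X_i$. Write $X_{t,j}$ for $(X_t)_j$. We say that \emph{the strata persist} if, for every $j$ and every convergent sequence $t_\nu\to t$ in $T$, each point of $X_{t,j}$ is a limit of points $x_\nu\in X_{t_\nu,j}$. This condition is set-theoretic, and it allows strata to collide and singularities to become worse.

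\begin{headthm}[Theorem \ref{thm_main}]\label{thmA}
The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cX\to T$ is Whitney equisingular.
\item[\rm(b)] The strata persist, and all the numbers $\delta_k(X_{t,j})$ and $\mu_{ij}(X_t)$ are independent of $t$.
\item[\rm(c)] The strata persist, and $w(X_t)$ is independent of $t$.
\end{enumerate}
Moreover, $t\mapsto w(X_t)$ is lower semicontinuous whenever the strata persist.
\end{headthm}

The members may have any dimension, any codimension, and singular loci of any dimension. Neither flatness nor equidimensionality is assumed. For members of a fixed pure dimension $d\ge1$ with isolated singularities, $w$ is built from three integers: $\delta(X_t)$, the number of singular points, and the sum of the polar multiplicities at those points. Persistence cannot be dropped. Example \ref{examp} is a family that is not Whitney equisingular, although no equisingularity invariant distinguishes its members.

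The proof rests on the positivity of degrees. When a conormal variety specializes, each extra component of the limit has positive degree, so constant polar degrees exclude all such components at once. We deduce that the horizontal part of a conormal covector of the total space is integral over its vertical part (Proposition \ref{prop_key}). The polar multiplicities of the total space are then bounded by those of the members, and Teissier's theorem applies.

Theorem \ref{thmA} also has a topological form. The \emph{Euler table} of $X$ lists the Euler characteristics of the sections of the closures of its strata by general linear spaces, and by general linear spaces through a general point of each stratum (see Section \ref{sect_euler}). The next result is a version, for separate members, of the converse of the Thom--Mather theorem due to L\^e and Teissier \cite{LT83}.

\begin{headcor}[Corollary \ref{cor_euler}]\label{corB}
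The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cX\to T$ is Whitney equisingular.
\item[\rm(b)] The strata persist, and all the $X_t$ have the same Euler table.
\end{enumerate}
\end{headcor}

The model for such criteria is the theorem of Teissier \cite{Te73} and Brian\c{c}on--Speder \cite{BS} on the sequence $\mu^*$ of an isolated hypersurface singularity. Analogues are known for isolated complete intersection singularities \cite{Ga,GK}, isolated determinantal singularities \cite{NOT}, and normal surface singularities \cite{He}. For hypersurfaces with non-isolated singularities, there are results under further hypotheses or for some of the strata \cite{GG,Ho}. Two results are closest to ours:
\begin{itemize}
\item[--] Rangachev \cite{Ra} treats isolated singularities by means of restricted local volumes. These are attached to components of the versal deformation, and the criterion requires a stability hypothesis on them.
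\item[--] Park \cite[Theorem 6.2]{Pa} treats flat projective families with isolated hypersurface singularities. Such a family is Whitney equisingular exactly when each sequence $\mu^*$ occurs equally often on all members.
\end{itemize}
For plane curves, the idea of using the degree and the class as an equisingularity condition is Teissier's (see \cite[\S17]{PP}). The specialization of conormal varieties is studied in \cite{Kl84}, and Tib\u{a}r \cite{Ti} used global polar numbers to control affine hypersurfaces at infinity. Our argument needs the members to be projective, and we make no claim about the corresponding problem for germs.

\medskip
\noindent\textbf{Outline.}
Section \ref{sect_prelim} fixes notation and states the results that we quote. Section \ref{sect_conormal} compares the conormal space of a family with those of its members. Theorem \ref{thmA} is proved in Section \ref{sect_main}, and Corollary \ref{corB} in Section \ref{sect_euler}.

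\section{Preliminaries and Notation}\label{sect_prelim}

Varieties are complex and reduced, but may be reducible. Our references are \cite{Fu} for intersection theory, \cite{GWPL} for stratifications, and \cite{LT81,Te82,GT} for polar varieties.

\begin{chunk}\label{ch_strat}
A \emph{Whitney stratification} is a finite partition into smooth irreducible locally closed subvarieties that satisfies the frontier condition and Whitney's conditions (a) and (b). If a finite partition into smooth locally closed subvarieties satisfies (a) and (b), then the connected components of its parts form a Whitney stratification \cite[II.5]{GWPL}. Every variety has a Whitney stratification. So, by generic smoothness, every family is Whitney equisingular over a dense open subset of its base.
\end{chunk}

\begin{chunk}
Let $M$ be a smooth variety of dimension $n$, $P\to M$ a projective bundle, and $p\in M$. Let $Z$ be an effective $\ell$-cycle on $P$ with no component in the fiber $P_p$. Blow up each component of $Z$ along the maximal ideal $\mm_p$. The exceptional divisors give an effective $(\ell-1)$-cycle $E(Z,p)$ on $P_p\times\PP(T_pM)$. With $\xi$ and $\zeta$ the hyperplane classes of the two factors, we put
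\[
m_k(Z,p):=\int\xi^k\zeta^{\ell-1-k}\cap E(Z,p)\qquad(0\le k\le \ell-1),
\]
and $m_k(Z,p):=0$ for $k\ge\ell$. These are the degrees of the components of the Segre class in $Z$ of its fiber over $p$.
\end{chunk}

\begin{chunk}\label{ch_polar}
Let $V\subset M$ be closed of pure dimension $d<n$. Its \emph{conormal space} $C(V)\subset\PP(T^*M)$ is the closure of the set of conormal directions at smooth points of $V$. It has pure dimension $n-1$. For $d\ge1$, the \emph{polar multiplicities} of $V$ and their sum are
\[
m_k(V,p):=m_k([C(V)],p),\qquad m(V,p):=\sum_k m_k(V,p).
\]
For $d=0$ we put $m_{n-1}(V,p):=1$ if $p\in V$, and all other values are zero.

The number $m_k(V,p)$ is the multiplicity at $p$ of a general local polar variety of dimension $n-1-k$, and it is Zariski upper semicontinuous in $p$ \cite[Chapter IV]{Te82}. In particular, $m_{n-1-d}(V,p)$ is the multiplicity of $V$. Thus $m(V,p)=0$ exactly when $p\notin V$, and $m(V,p)=1$ exactly when $p$ is a smooth point of $V$. For irreducible $Y\subset M$, we write $m_k(V,Y)$ and $m(V,Y)$ for the values at a general point of $Y$.
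\end{chunk}

\begin{theorem}[{Teissier \cite[V.1.2]{Te82}; see also Henry--Merle \cite{HM}}]\label{thm_Teissier}
Let $Y\subset V$ be smooth, irreducible and locally closed, with $\dim Y<d$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $(V_{\rm reg},Y)$ satisfies the Whitney conditions.
\item[\rm(b)] $m(V,-)$ is constant on $Y$; equivalently, every $m_k(V,-)$ is.
\item[\rm(c)] In the blow-up of $C(V)$ along the preimage of $Y$, the fibers of the exceptional divisor over the points of $Y$ have dimension $n-2-\dim Y$.
\end{enumerate}
\end{theorem}

By continuity, it suffices to check (a) on a dense open subset of $V_{\rm reg}$. Condition (c) implies that the fibers of $C(V)$ over the points of $Y$ have dimension at most $n-2-\dim Y$.

\begin{chunk}\label{ch_canonical}
The \emph{canonical stratification} of a closed subvariety $X\subsetneq\PP^N$ is built by descending induction, starting from $F_{N-1}:=X$ (see \cite[Chapter VI]{Te82}). Given a closed set $F_i$ of dimension at most $i$, let $X_i$ be the union of its $i$-dimensional components. Let $S_i$ be the set of points of $X_i$ having a smooth neighborhood in $F_i$ on which all the functions $m(X_j,-)$, $j>i$, are constant. Put $F_{i-1}:=F_i\setminus S_i$. Then
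\[
\overline{S_i}=X_i\qquad\text{and}\qquad S_i=X_i\setminus\bigcup_{i'<i}X_{i'}.
\]
By Theorem \ref{thm_Teissier}, the components of the $S_i$ form a Whitney stratification of $X$.
\end{chunk}

\begin{chunk}\label{ch_degrees}
We identify $\PP(T^*\PP^N)$ with the incidence variety in $\PP^N\times\check\PP^N$, and denote the two hyperplane classes by $h$ and $\check h$. The \emph{polar degrees} of a closed subvariety $V\subset\PP^N$ of pure dimension $d<N$ and their sum are
\[
\delta_k(V):=\int\check h^k h^{N-1-k}\cap[C(V)]\quad(0\le k\le N-1),\qquad\delta(V):=\sum_k\delta_k(V).
\]
One of them is $\delta_{N-1-d}(V)=\deg V$.

For $d\ge1$ and $y\in\PP^N$, let $\Gamma(V,y)$ be the closure of the graph of the map $(x,H)\mapsto\overline{xy}$ from $C(V)$ to the Grassmannian of lines. This is the blow-up of $C(V)$ along $\mm_y$. If $E$ is its exceptional divisor, then the Pl\"ucker class $\lambda$ pulls back to $h-E$, and $h\cdot E=0$. Therefore
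\begin{equation}\label{eq_pointed}
\delta(V;y):=\delta(V)-m(V,y)=\sum_k\int\check h^k\lambda^{N-1-k}\cap[\Gamma(V,y)]\;\ge\;0.
\end{equation}
\end{chunk}

\begin{chunk}\label{ch_fiber}
Let $Q$ be projective and $T$ smooth and irreducible of dimension $r$. Let $Z\subset Q\times T$ be closed of pure dimension $\ell+r$, with fibers of dimension $\ell$. Cutting $[Z]$ successively with local parameters of $T$ at $t$ gives an effective cycle $[Z]_t$ whose support is the whole fiber. Its intersection numbers with line bundles on $Q$ do not depend on $t$ \cite[\S10.2]{Fu}. If a component occurs in $[Z]_t$ with multiplicity one, then $Z\to T$ is smooth at its general point \cite[Proposition 7.2]{Fu}.
\end{chunk}

\section{Conormal spaces, polar multiplicities, and specialization}\label{sect_conormal}

In this section we compare the polar invariants of a total space with those of its fibers.

\begin{setup}\label{setup}
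Let $T$ be a smooth irreducible variety of dimension $r\ge1$. Put $M:=\PP^N\times T$ and $n:=N+r$. Let $\cX\subset M$ be a closed subvariety with reduced fibers $X_t\ne\PP^N$.
\end{setup}

Let $\cV\subset M$ be closed of pure dimension $d+r<n$, with every component dominating $T$ and with reduced fibers $V_t$. Its \emph{relative conormal space} $C(\cV/T)\subset\PP(T^*\PP^N)\times T$ is the closure of the set of directions conormal to the fibers at the points where $\cV\to T$ is smooth. Over those points, restricting covectors to the fibers of $M\to T$ is an isomorphism. So we have a birational map
\[
\rho\colon C(\cV)\dashrightarrow C(\cV/T).
\]

\begin{definition}
We call $\cV$ \emph{noncharacteristic} if the following two conditions hold:
\begin{enumerate}
\item[(N1)] For every $t$, the variety $V_t$ has pure dimension $d$, the fiber of $C(\cV/T)$ is supported on $C(V_t)$, and $[C(\cV/T)]_t=[C(V_t)]$.
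\item[(N2)] No covector in $C(\cV)$ vanishes on the tangent space to the fiber of $M\to T$.
\end{enumerate}
\end{definition}

Under (N2), $\rho$ is a linear projection whose center misses $C(\cV)$. It is then a finite morphism onto $C(\cV/T)$, and it pulls $\xi$ back to $\xi$.

\begin{lemma}\label{lem_slice}
Let $Z$ be an effective $\ell$-cycle on a projective bundle $P\to M$. Let $f\in\mm_p\setminus\mm_p^2$ vanish on no component of $Z$, and assume that no component of $Z':=\dv(f)\cdot Z$ lies in $P_p$. Then $E(Z',p)$ is supported in $E(Z,p)\cap\{df=0\}$, and
\[
m_k(Z,p)\le m_k(Z',p)\qquad\text{for }k\le\ell-2.
\]
Equality holds if no component of $E(Z,p)$ lies in $\{df=0\}$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is an irreducible variety. Let $E$ be the exceptional divisor of its blow-up. The function $f$ defines a section of $\OO(-E)$ whose restriction to $E$ is the linear form $df$. The cycle of zeros of this section is $\widetilde{Z'}+R$, where $\widetilde{Z'}$ is the strict transform of $Z'$ and $R$ is effective and supported on the components of $E$ that lie in $\{df=0\}$. This proves the assertion on supports. Intersecting with the Cartier divisor $E$ gives
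\[
E(Z',p)-\zeta\cap R=\zeta\cap E(Z,p)\quad\text{in }A_*(E).
\]
Hence $m_k(Z',p)-m_k(Z,p)=\int\xi^k\zeta^{\ell-1-k}\cap R$. This is nonnegative, and it is zero if $R=0$.
\end{proof}

\begin{proposition}[Comparison with the fibers]\label{prop_compare}
Let $\cV$ be noncharacteristic and $p=(y,t)\in M$. Then
\[
m_k(\cV,p)\le m_k(V_t,y)\qquad\text{for all }k.
\]
Equality holds if $p$ lies on a nowhere dense subvariety $\cY\subset\cV$, smooth over $T$, such that $(\cV_{\rm reg},\cY)$ satisfies the Whitney conditions.
\end{proposition}

\begin{proof}
If $d=0$, then $\cV\to T$ is \'etale and the two sides agree. Let $d\ge1$, and choose local parameters $t_1,\dots,t_r$ of $T$ at $t$. Put $Z_0:=[C(\cV)]$ and $Z_s:=\dv(t_s)\cdot Z_{s-1}$. Since $\rho$ is finite and birational, (N1) shows that these intersections are proper and that $\rho_*Z_r=[C(V_t)]$. The projection formula gives $m_k(Z_r,p)=m_k(V_t,y)$.

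The fiber of $C(\cV)$ over $p$ is finite over the fiber of $C(V_t)$ over $y$, so its dimension is at most $N-2$. Hence it contains no component of any $Z_s$, and $m_k(Z_s,p)=0$ for $k\ge N-1$. For $k\le N-2$, the inequality follows from $r$ applications of Lemma \ref{lem_slice}.

Now let $\cY$ be as stated. Let $K\subset\PP(T_p^*M)\times(T_pM/T_p\cY)$ be the fiber over $p$ of the normal cone to the preimage of $\cY$ in $C(\cV)$. Theorem \ref{thm_Teissier} gives $\dim K\le n-1-\dim\cY$. The ideal of $\cY$ is contained in $\mm_p$, so the projection $T_pM\to T_pM/T_p\cY$ maps the cone over $E(Z_0,p)$ into $K$. The forms $dt_1,\dots,dt_r$ are independent on $T_p\cY$. Consequently, for $0\le s\le r$,
\[
\dim\big(E(Z_0,p)\cap\{dt_1=\dots=dt_s=0\}\big)\le\dim K+(\dim\cY-s)-1\le n-2-s.
\]
The cycle $E(Z_{s-1},p)$ has pure dimension $n-1-s$ and is supported in the intersection of $E(Z_0,p)$ with $\{dt_1=\dots=dt_{s-1}=0\}$. So none of its components lies in $\{dt_s=0\}$, and Lemma \ref{lem_slice} gives equality at each step.
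\end{proof}

\begin{proposition}\label{prop_equi}
Let $\Sigma$ be a Whitney stratification of $\cX$ whose strata are smooth over $T$. Let $\cS$ be a union of strata of dimension $d+r$, and put $\cV:=\overline{\cS}$. Then:
\begin{enumerate}
\item[\rm(i)] $\cV$ is noncharacteristic, and each $V_t$ is the closure of the fiber of $\cS$. In particular, the numbers $\delta_k(V_t)$ are independent of $t$.
\item[\rm(ii)] We have $m_k(V_t,y)=m_k(\cV,(y,t))$, and this function of $(y,t)$ is constant on each stratum.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Whitney's condition (a), a covector in $C(\cV)$ vanishes on the tangent space to the stratum through its base point. This space surjects onto the tangent space of $T$, so (N2) holds.

Every component of the fiber of $C(\cV/T)$ over $t$ has dimension at least $N-1$. By Theorem \ref{thm_Teissier}, the part of this fiber lying over a stratum of $\cV\setminus\cS$ of dimension $i+r$ has dimension at most
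\[
i+\big(n-2-(i+r)\big)=N-2.
\]
So every component meets the preimage of $\cS$, where $C(\cV/T)$ is smooth over $T$. This proves (N1) and the description of $V_t$. The polar degrees are constant by \S\ref{ch_fiber}.

(ii) The equality is clear on $\cS$ and outside $\cV$. On $\cV\setminus\cS$ it follows from Proposition \ref{prop_compare}. Constancy on the strata follows from Theorem \ref{thm_Teissier}.
\end{proof}

\begin{corollary}\label{cor_canonical}
Let $\Sigma$ be as in Proposition \ref{prop_equi}. For each $j$, there is a union of strata of dimension $j+r$ whose closure $\cX_j$ has reduced fiber $X_{t,j}$ over every $t$. Moreover, for $i<j$,
\begin{equation}\label{eq_mu}
\mu_{ij}(X_t)=\sum_{\cY}\deg\big([\cY]_t\big)\,m(\cX_j,\cY),
\end{equation}
where $\cY$ runs over the irreducible components of $\cX_i$.
\end{corollary}

\begin{proof}
We show by descending induction that the sets $F_i$ of \S\ref{ch_canonical}, formed for the various $X_t$, are the fibers of a closed union of strata $\cF_i$. Suppose this holds for $i$ and for all larger indices. Let $\cX_i$ be the closure of the union of the $(i+r)$-dimensional strata in $\cF_i$. Its fibers are the $X_{t,i}$, by Proposition \ref{prop_equi}(i). The same result shows that the fiber of a stratum over $t$ has $y$ in its closure exactly when that stratum has $p=(y,t)$ in its closure.

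By Proposition \ref{prop_equi}(ii), the point $y$ therefore lies in the set $S_i$ of $X_t$ exactly when the following hold:
\begin{itemize}
\item[--] $m(\cX_i,p)=1$;
\item[--] every stratum of $\cF_i$ whose closure contains $p$ lies in $\cX_i$, and $m(\cX_j,-)$ takes the value $m(\cX_j,p)$ on it for all $j>i$.
\end{itemize}
These conditions define an open subset of $\cF_i$, and they depend only on the stratum containing $p$. This completes the induction. Formula \eqref{eq_mu} follows from Proposition \ref{prop_equi}, applied to $\cX_j$ and to each $\cY$.
\end{proof}

The next lemma describes an arbitrary one-parameter degeneration (cf.\ \cite{Kl84}).

\begin{lemma}\label{lem_limit}
Let $B$ be a smooth irreducible curve and $0\in B$. Let $\cV\subset\PP^N\times B$ be closed of pure dimension $d+1$, with every component dominating $B$, and noncharacteristic over $B\setminus\{0\}$. Let $W\subset V_0$ be closed of pure dimension $d$. Then:
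\begin{enumerate}
\item[\rm(i)] $\delta_k(W)\le\delta_k(V_b)$ for all $k$ and all $b\ne0$. If equality holds for all $k$, then $[C(\cV/B)]_0=[C(W)]$.
\item[\rm(ii)] If $d\ge1$ and $y\colon B\to\PP^N$ is a morphism, then $\delta(W;y(0))\le\delta(V_b;y(b))$ for general $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W'$ be a component of $W$, and choose a prime divisor over $W'$ in the normalization of $\cV$. Near a general point of this divisor the normalization is smooth, and a local parameter of $B$ pulls back to a power of an analytic coordinate $u$. By generic smoothness, the map to $\PP^N$ immerses $\{u=0\}$ onto an open subset of $W'$. It therefore immerses the nearby level sets of $u$ into fibers $V_b$, with converging tangent spaces. So $C(W')$ lies in the fiber of $C(\cV/B)$ over $0$. It follows that
\[
[C(\cV/B)]_0=[C(W)]+R\qquad\text{with $R$ effective.}
\]
By \S\ref{ch_fiber}, the differences $\delta_k(V_b)-\delta_k(W)$ are the bidegrees of $R$ in $\PP^N\times\check\PP^N$. They are nonnegative, and they all vanish only if $R=0$.

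(ii) Let $\Gamma$ be the closure of the graph of $(x,H,b)\mapsto\overline{x\,y(b)}$ on $C(\cV/B)$. For general $b$ we have $[\Gamma]_b=[\Gamma(V_b,y(b))]$. Since $d\ge1$, the map is defined at the general point of each component of $C(W)\times\{0\}$. Hence $[\Gamma]_0-[\Gamma(W,y(0))]$ is effective. The classes $\check h$ and $\lambda$ are globally generated, so \eqref{eq_pointed} and \S\ref{ch_fiber} give the inequality.
\end{proof}

\section{Polar degrees and an equisingularity criterion}\label{sect_main}

We now prove Theorem \ref{thmA}, with the following notation.

\begin{setup}\label{setup_main}
Keep Setup \ref{setup}. Choose a dense open set $T^\circ\subset T$ over which $\cX$ is Whitney equisingular. Let $\cX_j\subset M$ be the closure of the variety that Corollary \ref{cor_canonical} provides over $T^\circ$. For $i<j$, put
\[
w_{ij}(X):=\deg(X_i)\,\delta(X_j)-\mu_{ij}(X).
\]
\end{setup}

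If $L\subset\PP^N$ is a general linear space of codimension $i$, then
\begin{equation}\label{eq_wij}
w_{ij}(X)=\sum_{y\in X_i\cap L}\delta(X_j;y).
\end{equation}
The terms of this sum are nonnegative. This is what makes $w_{ij}$ semicontinuous even when strata collide.

\begin{lemma}\label{lem_semi}
Assume that the strata persist. Then the functions $t\mapsto\delta_k(X_{t,j})$ and $t\mapsto w_{ij}(X_t)$ are Zariski lower semicontinuous.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_equi} and Corollary \ref{cor_canonical}, these functions are constant in Whitney equisingular families. So they are constructible, by \S\ref{ch_strat} and Noetherian induction, and it suffices to check semicontinuity along curves. Persistence is preserved by base change. We may thus assume that $T$ is a curve and $T^\circ=T\setminus\{o\}$. Persistence says that $X_{o,j}$ lies in the fiber of $\cX_j$ over $o$. Lemma \ref{lem_limit}(i) then gives $\delta_k(X_{o,j})\le\delta_k(X_{t,j})$.

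Choose $L$ of codimension $i$ that meets the fiber of $\cX_i$ over $o$ in a finite set, and such that \eqref{eq_wij} holds for $X_o$ and for general $X_t$. Let $y_1,\dots,y_e$ be the points of $X_{o,i}\cap L$. Every component of $\cX_i\cap(L\times T)$ has dimension at least one, so each $(y_a,o)$ lies on a curve in this intersection that dominates $T$. Apply Lemma \ref{lem_limit}(ii) over the normalization of each of these curves. For $t\ne o$ close to $o$, we obtain points $y_a'\in X_{t,i}\cap L$, close to $y_a$, such that
\[
\delta(X_{o,j};y_a)\le\delta(X_{t,j};y_a').
\]
The points $y_a'$ are distinct, and any further terms in \eqref{eq_wij} for $X_t$ are nonnegative by \eqref{eq_pointed}. Hence $w_{ij}(X_o)\le w_{ij}(X_t)$.
\end{proof}

\begin{theorem}\label{thm_main}
In Setup \ref{setup_main}, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cX\to T$ is Whitney equisingular.
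\item[\rm(a$'$)] $\cX$ has a Whitney stratification, with strata smooth over $T$, that induces the canonical stratification on every $X_t$.
\item[\rm(b)] The strata persist, and all the numbers $\delta_k(X_{t,j})$ and $\mu_{ij}(X_t)$ are independent of $t$.
\item[\rm(c)] The strata persist, and $w(X_t)$ is independent of $t$.
\end{enumerate}
Moreover, $t\mapsto w(X_t)$ is lower semicontinuous whenever the strata persist.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{lem_semi}, and (a$'$) $\Rightarrow$ (a) is trivial.

\smallskip
(a) $\Rightarrow$ (b): We may take $T^\circ=T$. The $\cX_j$ are then unions of strata, so persistence follows from Thom's first isotopy lemma \cite[II.5]{GWPL}. The polar degrees are constant by Proposition \ref{prop_equi}(i), and the $\mu_{ij}$ are constant by \eqref{eq_mu}.

\smallskip
(b) $\Leftrightarrow$ (c): The function $w$ is the sum of the lower semicontinuous functions in Lemma \ref{lem_semi}. As $T$ is irreducible, it is constant exactly when each of them is constant. Since $\deg(X_{t,i})$ is a polar degree, this is the numerical condition in (b).

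\smallskip
(b) $\Rightarrow$ (a$'$): By Proposition \ref{prop_key} below, each $\cX_j$ is noncharacteristic and $[\cX_j]_t=[X_{t,j}]$ for every $t\in T$. So the sets
\[
\cS_i:=\cX_i\setminus\bigcup_{i'<i}\cX_{i'}
\]
partition $\cX$, and their fibers are the sets $S_i$ of \S\ref{ch_canonical}. For $p=(y,t)\in\cS_i$, Proposition \ref{prop_compare} gives
\[
1\le m(\cX_i,p)\le m(X_{t,i},y)=1.
\]
Thus $\cX_i$ is smooth at $p$, and by (N2) it is smooth over $T$ there.

Fix $i<j$ and $t\in T$. Each component $Y$ of $X_{t,i}$ lies in exactly one component $\cY$ of $\cX_i$, and $[\cY]_t$ is the sum of the cycles $[Y]$ with $Y$ contained in $\cY$. Let $p=(y,t)\in\cS_i$ with $y\in Y$. The definition of $S_i$, Proposition \ref{prop_compare}, and upper semicontinuity give, in turn,
\begin{equation}\label{eq_squeeze}
m(X_{t,j},Y)=m(X_{t,j},y)\ge m(\cX_j,p)\ge m(\cX_j,\cY).
\end{equation}
Multiplying by $\deg Y$ and summing over $Y$, we get
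\[
\mu_{ij}(X_t)\ge\sum_{\cY}\deg\big([\cY]_t\big)\,m(\cX_j,\cY).
\]
Neither side depends on $t$, and the two sides agree on $T^\circ$ by \eqref{eq_mu}. So equality always holds in \eqref{eq_squeeze}. This means that $m(\cX_j,-)$ is constant on each component $\cY\cap\cS_i$ of $\cS_i$.

If the constant is zero, the component is disjoint from $\cX_j$. Otherwise it is contained in $\cX_j$, and Theorem \ref{thm_Teissier} shows that $\cS_j$ satisfies the Whitney conditions along it. By \S\ref{ch_strat}, the components of the $\cS_i$ form the required stratification.
\end{proof}

It remains to prove the proposition used above. Constant polar degrees first determine all the fibers of the relative conormal space. As a result, the set where (N2) might fail has codimension at least two. We remove that set by normality, as in Teissier's principle of specialization of integral dependence \cite{Te73} and its extension to modules by Gaffney and Kleiman \cite{GK}.

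\begin{proposition}\label{prop_key}
Fix $j$. Assume that the strata persist and that the numbers $\delta_k(X_{t,j})$ are independent of $t$. Then $\cV:=\cX_j$ is noncharacteristic, and $[\cV]_t=[X_{t,j}]$ for every $t\in T$.
\end{proposition}

\begin{proof}
If $\cV$ is empty, then every $X_{t,j}$ has degree zero and is empty. So assume that $\cV\ne\varnothing$. Over $T^\circ$, the assertions follow from Proposition \ref{prop_equi}.

\begin{claim}\label{claim1}
Condition {\rm(N1)} holds, and $[\cV]_t=[X_{t,j}]$ for all $t$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $t\notin T^\circ$, and let $z$ be any point of the nonempty fiber of $C(\cV/T)$ over $t$. Choose a smooth irreducible curve $B$ and a morphism $B\to C(\cV/T)$ that sends a point $0$ to $z$ and maps $B\setminus\{0\}$ over $T^\circ$. After shrinking $B$, the pullback of $\cX$ is Whitney equisingular over $B\setminus\{0\}$. Let $\cV'\subset\PP^N\times B$ be the closure of the pullback of $\cV$ to $B\setminus\{0\}$.

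By persistence, $X_{t,j}$ lies in the fiber of $\cV'$ over $0$. Since the polar degrees are constant, Lemma \ref{lem_limit}(i) gives
\[
[C(\cV'/B)]_0=[C(X_{t,j})].
\]
Over $B\setminus\{0\}$, the space $C(\cV'/B)$ is the pullback of $C(\cV/T)$. So its fiber over $0$ contains $z$ and is contained in the fiber of $C(\cV/T)$ over $t$. As $z$ was arbitrary, the latter fiber is supported exactly on $C(X_{t,j})$. Projecting to $\PP^N$ gives $V_t=X_{t,j}$.

The cycles $[C(\cV/T)]_t-[C(V_t)]$ and $[\cV]_t-[V_t]$ are now defined and effective. Their degrees vanish, by \S\ref{ch_fiber} and the hypothesis. Hence both are zero.
\end{proof}

Let $U\subset\cV$ be the open set where $\cV\to T$ is smooth. At a point of $U$, a covector $\eta$ on $\PP^N$ that is conormal to the fiber extends uniquely to a covector
\[
(\eta,\tau(\eta))\in T^*\PP^N\oplus T^*T
\]
conormal to $\cV$. This defines a rational section $\tau$ of the vector bundle $\OO(1)\otimes T^*T$ on $C(\cV/T)$, where $\OO(-1)$ is the tautological line of covectors.

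\begin{claim}\label{claim2}
The section $\tau$ is regular on the normalization $\widetilde C$ of $C(\cV/T)$.
\end{claim}

\begin{proof}[Proof of the claim]
It is regular over $U$ by construction. Over $T^\circ$, condition (N2) holds. There $\rho$ is finite and birational, so $\widetilde C$ maps to $C(\cV)$. Moreover, $\rho$ identifies the two tautological lines, and $\tau$ becomes the second component of the tautological covector on $C(\cV)$. Hence $\tau$ is also regular over $T^\circ$.

By Claim \ref{claim1} and \S\ref{ch_fiber}, the set $U$ meets every component of every $V_t$. So the part of $C(V_t)$ that does not lie over $U$ has dimension at most $N-2$. The set of points of $\widetilde C$ lying neither over $U$ nor over $T^\circ$ therefore has dimension at most
\[
(N-2)+(r-1)=\dim\widetilde C-2.
\]
Since $\widetilde C$ is normal, $\tau$ extends across this set.
\end{proof}

By Claim \ref{claim2}, the rule $\eta\mapsto(\eta,\tau(\eta))$ defines a morphism $\widetilde C\to\PP(T^*M)$ over $M$. It is proper, and it maps a dense open set onto a dense subset of $C(\cV)$. So its image is $C(\cV)$. Every covector in the image has $\eta\ne0$, which is condition (N2).
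\end{proof}

Persistence is the only non-numerical condition in Theorem \ref{thm_main}. The next example shows that some condition of this kind is unavoidable, even for curves.

\begin{example}[No invariant of the members can replace persistence]\label{examp}
Let $L\subset\PP^3$ be the closure of the first coordinate axis of $\mathbb{A}^3$. For monic polynomials $f(s)$ and $g(s)$ of degrees $4$ and $3$, let $X(f,g)$ be the union of $L$ and the closure of the curve $s\mapsto(s,f(s),g(s))$. For $t\in\mathbb{A}^1\setminus\{1\}$, put
\[
X_t:=X\big(s(s-t)(s^2-s+t),\;s(s-t)(s-1)\big).
\]
This family is not Whitney equisingular. However, every invariant of subvarieties of $\PP^3$ that is constant in Whitney equisingular families takes the same value on all the $X_t$.
\end{example}

\begin{proof}
The closure of the parametrized curve is smooth, and its point at infinity is not on $L$. So the singular points of $X(f,g)$ correspond to the common roots of $f$ and $g$. For $t\ne0$ these roots are $0$ and $t$, while for $t=0$ they are $0$ and $1$. The singular point $s=1$ of the special member is not a limit of singular points. Thus the strata do not persist, and the family is not Whitney equisingular.

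Now fix $c\ne0,1$, and put $a(v):=1-v+vc$. Over the curve $\{v\in\mathbb{A}^1:a(v)\ne0\}$, consider the family
\[
X'_v:=X\big(s(s-a(v))(s^2-vs+vc),\;s(s-a(v))(s-v)\big).
\]
Its members at $v=0$ and $v=1$ are the members of the first family at $t=0$ and $t=c$. The factor $s^2-vs+vc$ takes the value $vc$ at $s=v$. So the common roots are exactly $0$ and $a(v)$, for every $v$. The total space thus consists of two surfaces, smooth over the base, that meet along two disjoint sections. A smooth surface satisfies the Whitney conditions along a smooth curve contained in it. Hence this second family is Whitney equisingular.
\end{proof}

\section{Euler characteristics and equisingularity}\label{sect_euler}

In this section we express the criterion in topological terms. Let $Y_1,\dots,Y_s$ be the closures of the strata of the canonical stratification of $X\subsetneq\PP^N$, and put $Y_0:=\PP^N$. For $0\le\alpha\le s$, $1\le\beta\le s$ and $0\le c\le N$, let
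\[
\chi_{\alpha\beta c}:=\chi(Y_\beta\cap L),
\]
where $L$ is a general linear space of codimension $c$ through a general point of $Y_\alpha$. The \emph{Euler table} of $X$ is this array, taken up to renumbering $Y_1,\dots,Y_s$.

The link with polar invariants is MacPherson's local Euler obstruction $\Eu_V$ of an irreducible variety $V\subsetneq\PP^N$ of dimension $d$. This function is constant on Whitney strata, equals $1$ on $V_{\rm reg}$, vanishes outside $V$, and is preserved by sections transverse to the strata. Let $e_c(V)$ be the Euler characteristic, weighted by $\Eu_V$, of a general linear section of codimension $c$. Let $e_c(V;y)$ be the same number for a general linear space through $y$. With $\varepsilon:=(-1)^{N-1-d}$, we have the following known formulas:
\begin{align}
\Eu_V(y)&=\varepsilon\sum_k(-1)^km_k(V,y),\label{eq_Eu}\\
e_c(V)-e_{c+1}(V)&=\varepsilon\sum_{k<N-c}(-1)^k\delta_k(V)&&(0\le c<N),\label{eq_global}\\
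e_c(V;y)-e_c(V)&=\varepsilon\sum_{k\ge N-c}(-1)^km_k(V,y)&&(1\le c\le N).\label{eq_local}
\end{align}
Formula \eqref{eq_Eu} is \cite[Corollaire 5.1.2]{LT81}. Formula \eqref{eq_global} is the expression in \cite{STV} for the global Euler obstruction, applied to a general affine part of a general section of codimension $c$. The polar degrees of that section are the corresponding ones of $V$ \cite{Pi}.

To obtain \eqref{eq_local}, move a general linear space through $y$ to a nearby general one. Outside a small ball around $y$, it stays transverse to all strata, so the weighted Euler characteristic there does not change. Before the move, the ball contributes $\Eu_V(y)$. After the move, it contributes zero if $c>d$. If $c\le d$, then by \cite{BLS} it contributes the Euler obstruction at $y$ of a general section of codimension $c-1$ through $y$. Polar multiplicities are preserved by such sections \cite[\S4]{LT81}, so in both cases the new contribution is $\varepsilon\sum_{k<N-c}(-1)^km_k(V,y)$. Subtracting this from \eqref{eq_Eu} gives \eqref{eq_local}.

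\begin{lemma}\label{lem_table}
The Euler table of $X$ determines the numbers $\dim Y_\beta$, $\delta_k(Y_\beta)$ and $m_k(Y_\beta,Y_\alpha)$ for $1\le\alpha,\beta\le s$, and it is determined by them.
\end{lemma}

\begin{proof}
Write
\[
\Eu_{Y_\beta}=\sum_{Y_\gamma\subseteq Y_\beta}a_{\beta\gamma}\,\mathbf{1}_{Y_\gamma},\qquad a_{\beta\beta}=1.
\]
The matrix $(a_{\beta\gamma})$ is unitriangular with respect to inclusion. Given this matrix and the dimensions, formulas \eqref{eq_global} and \eqref{eq_local}, together with $e_N(Y_\beta)=0$, convert either set of data into the other. The dimensions and polar multiplicities determine the matrix by \eqref{eq_Eu}. It remains to recover the dimensions and the matrix from the table.

The dimension of $Y_\beta$ is the largest $c$ with $\chi_{0\beta c}\ne0$, and $Y_\alpha\subseteq Y_\beta$ exactly when $\chi_{\alpha\beta N}=1$. Let $Y_\alpha\subsetneq Y_\beta$ and $c:=\dim Y_\alpha+1$. By Theorem \ref{thm_Teissier}, the fiber of $C(Y_\beta)$ over a general point of $Y_\alpha$ has dimension less than $N-c$. Hence $m_k(Y_\beta,Y_\alpha)=0$ for $k\ge N-c$, and \eqref{eq_local} becomes
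\[
\sum_\gamma a_{\beta\gamma}\,(\chi_{\alpha\gamma c}-\chi_{0\gamma c})=0.
\]
The coefficient of $a_{\beta\gamma}$ is $1$ for $\gamma=\alpha$. By transversality, it is zero unless $Y_\alpha\subseteq Y_\gamma$. So these equations determine $a_{\beta\alpha}$ by descending induction on $\dim Y_\alpha$.
\end{proof}

\begin{corollary}\label{cor_euler}
In Setup \ref{setup}, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cX\to T$ is Whitney equisingular.
\item[\rm(b)] The strata persist, and all the $X_t$ have the same Euler table.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b): By Theorem \ref{thm_main}, the strata persist and there is a stratification as in (a$'$). By the isotopy lemma, the connected components of the fibers of its strata form a finite covering of $T$. After a connected finite \'etale base change, every stratum therefore has irreducible fibers. This numbers the strata of all the $X_t$ at once. Proposition \ref{prop_equi} shows that the dimensions, polar degrees and polar multiplicities in Lemma \ref{lem_table} are independent of $t$. Hence so is the Euler table.

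\smallskip
(b) $\Rightarrow$ (a): Polar degrees and polar multiplicities are additive over irreducible components. So Lemma \ref{lem_table} shows that the Euler table of $X_t$ determines $w(X_t)$, and Theorem \ref{thm_main} applies.
\end{proof}

\end{document}
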